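\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pk}{\mathbf{P}}
\newcommand{\Qk}{\mathbf{Q}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Fk}{\mathbf{F}}
\newcommand{\Gk}{\mathbf{G}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\Vst}{V_{\mathrm{st}}}
\newcommand{\Vcg}{V_{\mathrm{cg}}}
\newcommand{\sm}{\setminus}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}
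\newcommand{\idsep}{\perp^{\mathrm{id}}}

\title{The Global Markov Property on Arbitrary Measurable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A separation in a Bayesian network with input nodes should produce one Markov kernel that serves all inputs. Forr\'e proved that it does when every output space is standard. We determine exactly where this hypothesis is needed.

Declare any set of output nodes to be standard, any larger set to be countably generated, and any set of mechanisms to have densities. Then a transitional conditional independence holds in all networks of that kind if and only if id-separation holds and two explicit graphical obstructions are absent. For the weaker, eventwise relation only one obstruction remains. Under priors on the inputs none does.

We also identify the largest class of output spaces on which id-separation alone suffices. It is also the largest class on which Left Weak Union holds, and it strictly contains the standard spaces. Using Borel determinacy, we show that it contains no other analytic space.
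\end{abstract}

\section{Introduction}

Parameters, interventions and environments enter a statistical model as inputs without a distribution. The \emph{transitional conditional independence} of Forr\'e \cite{For21} is designed for this situation. The statement $X_A\Indep X_B\mid X_C$ asks for a single Markov kernel $\Qk(X_A|X_C)$ that is a conditional distribution of $X_A$ given $(X_B,X_C)$ at every value of the input. The central application in \cite{For21} is the global Markov property
\begin{equation}\label{eq:gmp}
A\idsep B\mid C\qquad\Longrightarrow\qquad X_A\Indep X_B\mid X_C
\end{equation}
for Bayesian networks with arbitrary input spaces and standard output spaces. Recent work on causal calculus builds on it \cite{Che26,CM26,Moo26}.

The left side of \eqref{eq:gmp} makes no reference to the spaces, so one would like to drop the hypothesis on them. This cannot be done outright: for the graph $a\to c$ with $A=\{a\}$, $B=\emptyset$, $C=\{c\}$, the conclusion is the existence of a regular conditional distribution. Two questions remain. At which nodes does a given separation need regularity? And how much regularity is needed if all separations are to be valid?

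\paragraph*{Contributions}
We answer both questions with necessary and sufficient conditions.

Theorem~\ref{thm:main} answers the first, for every graph and every placement of three kinds of assumption: standard spaces, countably generated spaces and densities. Beyond a failure of id-separation there are exactly two ways for the kernel not to exist, and each is a reachability condition in the graph. For example, \eqref{eq:gmp} holds once the spaces in $A\sm C$ are standard and the output spaces in $C$ are countably generated. The spaces in $B$ and at all unobserved nodes are then unrestricted.

Theorem~\ref{thm:tame} answers the second. We call a space \emph{tame} if its points can be recovered almost surely from a real-valued code, by a rule that depends measurably on the underlying measure. The global Markov property and the separoid rules of \cite{For21} hold on tame spaces. Every other space gives a counterexample with three nodes.

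Theorem~\ref{thm:analytic} shows that an analytic space is tame only if it is standard. So \eqref{eq:gmp} cannot be extended to a single further analytic space, although each individual probability measure on such a space can be disintegrated. This also corrects an assertion of \cite{BM20}, see Section~\ref{sec:comparison}.

\paragraph*{Overview}
Section~\ref{sec:setting} fixes the setting and states the results we quote. Section~\ref{sec:criterion} contains the graphical criterion and Section~\ref{sec:spaces} the results on spaces. Sections~\ref{sec:comparison} and~\ref{sec:discussion} treat earlier work and remaining questions. The proofs of the three theorems are in the appendices.

\section{Bayesian Networks with Input Nodes}\label{sec:setting}

\paragraph*{Notations}
All measurable spaces are non-empty. We write $\II=\{0,1\}^{\mathbb N}$, and $\lambda$ for the fair coin-tossing measure on $\II$. A $\sigma$-algebra is countably generated if and only if it is generated by a map into $\II$. Subsets of $\II$ carry the trace $\sigma$-algebra. A space is \emph{standard}, resp.\ \emph{analytic}, if it is isomorphic to a Borel, resp.\ analytic, subset of $\II$. The space $\Pcal(\X)$ of probability measures carries the $\sigma$-algebra generated by the evaluation maps. For descriptive set theory we refer to \cite{Kec95}.

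\subsection{Graphs and Networks}

Let $\Gk$ be a finite directed acyclic graph on a set $J\,\dot\cup\,V$ of \emph{input} and \emph{output} nodes, where input nodes have no parents. Every node is its own ancestor, and directed paths may have length zero. We put $\fa(v)=\{v\}\cup\Pa(v)$.

Let $A,B,C\subseteq J\cup V$, not necessarily disjoint. A walk is \emph{open} given $C$ if its colliders lie in $C$ and all its other positions, including both ends, lie outside $C$. We write $A\perp^d B\mid C$ if no open walk joins $A$ to $B$; this is the usual d-separation. Following \cite{For21}, $A\idsep B\mid C$ means $A\perp^d B\cup J\mid C$.

A \emph{network} on $\Gk$ consists of arbitrary measurable spaces $\X_v$, $v\in J\cup V$, and Markov kernels $\Pk_v(X_v|X_{\Pa(v)})$, $v\in V$, its \emph{mechanisms}. For $t\in\X_J$ let $\Pk_t$ be the law on $\X_{J\cup V}$ obtained by setting $X_J=t$ and running the mechanisms in topological order. For a prior $\pi\in\Pcal(\X_J)$ put $\Pk_\pi=\int\Pk_t\,\pi(dt)$.

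\subsection{Three Forms of Conditional Independence}

\begin{Def}\label{def:ci}
For a network on $\Gk$ we write:
\begin{enumerate}
\item $X_A\Indep^{\mathrm p}X_B\mid X_C$ if, for every \emph{prior} $\pi$, the variables $X_A$ and $(X_B,X_J)$ are conditionally independent given $X_C$ under $\Pk_\pi$, in the ordinary sense.
\item $X_A\Indep^{\mathrm e}X_B\mid X_C$ if, for every \emph{event} $E\subseteq\X_A$, there is a measurable $q_E:\X_C\to[0,1]$ with
\[ \Pk_t(X_A\in E\mid X_B,X_C)=q_E(X_C)\qquad \Pk_t\text{-a.s., for every }t\in\X_J. \]
\item $X_A\Indep X_B\mid X_C$ if moreover $q_E(x_C)=\Qk(E|x_C)$ can be chosen to be a Markov kernel.
\end{enumerate}
\end{Def}

Relation 3 is transitional conditional independence. For $A,B,C\subseteq V$, relation 2 is the extended conditional independence of \cite{CD17}. Relation 1 is of the type used in \cite{FM20}. Clearly 3 implies 2, and 2 implies 1 by integration over $t$.

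\subsection{Results We Quote}

A triple $(\X,\Y,\Z)$ is a \emph{disintegration triple} if every Markov kernel $\Kk(X,Y|Z)$ factorizes as $\Kk(X|Y,Z)\otimes\Kk(Y|Z)$ with a Markov kernel $\Kk(X|Y,Z)$.

\begin{itemize}
\item[(Q1)] \cite{For21} If $\X$ is standard, and either $\Y$ is countably generated or $\Z$ is a point, then $(\X,\Y,\Z)$ is a disintegration triple.
\item[(Q2)] \cite{For21} The implication \eqref{eq:gmp} holds in every network for which $(\X_{A'},\X_v,\X_{C'})$ is a disintegration triple for all $A'\subseteq V$, $v\in V$, $C'\subseteq J\cup V$. This includes all networks with standard output spaces.
\item[(Q3)] \cite{Mau79} Let $\Z$ be standard, $N\subseteq\Z\times\II$ Borel, and $\Z_+=\{z:\lambda(N_z)>0\}$. There is a Borel isomorphism of $\Z_+\times\II$ onto $N\cap(\Z_+\times\II)$ that preserves the first coordinate. In particular there are Borel maps $\theta:\Z\to\II$ and $d:\Z\times\II\to\II$ such that, for $z\in\Z_+$, we have $\theta(z)\in N_z$ and $d(z,\cdot)$ maps $N_z$ onto $\II$.
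\item[(Q4)] \cite{Mar75} Infinite two-player games with finitely many possible moves per round and a Borel payoff set are determined.
\end{itemize}

\section{A Complete Criterion for the Global Markov Property}\label{sec:criterion}

\begin{Def}[Regularity profile]
A \emph{profile} on $\Gk$ consists of sets $\Vst\subseteq\Vcg\subseteq V$ and $D\subseteq J\cup V$. A network \emph{conforms} to it if:
\begin{enumerate}
\item $\X_v$ is standard for $v\in\Vst$ and countably generated for $v\in\Vcg$;
\item for $v\in D\cap V$, the mechanism $\Pk_v$ has a density with respect to a fixed $\sigma$-finite measure on $\X_v$, jointly measurable in $(x_v,x_{\Pa(v)})$;
\item for $j\in D\cap J$, the space $\X_j$ is countable and discrete.
\end{enumerate}
Let $\Gk^\circ$ be $\Gk$ without the edges pointing into $D$, and let $\Anc^\circ$ denote ancestors in $\Gk^\circ$.
\end{Def}

\begin{Def}[The two obstructions]
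Fix a profile and sets $A,C$.
\begin{enumerate}
\item An \emph{inversion obstruction} is a directed path in $\Gk^\circ$ from $\Anc^\circ(C)$ to $A$, all of whose nodes lie in $V\sm(\Vst\cup C)$.
\item A \emph{uniformity obstruction} is a node $c\in(C\cap V)\sm\Vcg$ such that $\Anc^\circ(c)$ meets $J\sm D$, and $A$ is not d-separated from $\Pa(c)$ given $C$ in $\Gk$.
\end{enumerate}
\end{Def}

In the first case an irregular variable is passed on to $A$ and has to be inferred from an observed descendant. In the second case $X_c$ carries evidence about $X_A$, and the input can decide where in the large space $\X_c$ this evidence is stored.

\begin{Thm}[Sharp global Markov property]\label{thm:main}
Fix $\Gk$, a profile, and $A,B,C\subseteq J\cup V$.
\begin{enumerate}
\item $X_A\Indep^{\mathrm p}X_B\mid X_C$ holds in all conforming networks if and only if $A\idsep B\mid C$.
\item $X_A\Indep^{\mathrm e}X_B\mid X_C$ holds in all conforming networks if and only if $A\idsep B\mid C$ and there is no uniformity obstruction.
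\item $X_A\Indep X_B\mid X_C$ holds in all conforming networks if and only if $A\idsep B\mid C$ and there is no obstruction of either kind.
\end{enumerate}
\end{Thm}

The ``if'' parts are proven in Appendices~\ref{app:reduction} and~\ref{app:sufficient}, the ``only if'' parts in Appendix~\ref{app:necessary}. The theorem of \cite{For21} is the ``if'' part of 3 for $\Vst=V$.

\begin{Rem}[Discrete nodes]
An output node with a countable discrete space may be put into $\Vst\cap D$. Our counterexamples have finite spaces at all nodes of $\Vst\cap D$. So the theorem is also sharp if these nodes are required to be discrete.
\end{Rem}

\begin{Cor}\label{cor:cases}
Let $A\idsep B\mid C$. Each of the following conditions implies $X_A\Indep X_B\mid X_C$, whatever the remaining spaces are.
\begin{enumerate}
\item The spaces in $A\sm C$ are standard and those in $C\cap V$ are countably generated.
\item The spaces in $A\sm C$ are standard and the input spaces are countable and discrete.
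\item Every mechanism has a jointly measurable density.
\item Every directed path from $\Anc(C)$ to $A$ meets $C$.
\end{enumerate}
Condition 4 is also necessary if the conclusion is to hold in all networks on $\Gk$.
\end{Cor}

\begin{proof}
Id-separation gives $A\sm C\subseteq V$, and in cases 1--3 the evident profile has no obstruction. Now take the empty profile. Then condition 4 says that there is no inversion obstruction. It remains to see that a uniformity obstruction $c$ produces one. Take an open walk from $a\in A$ to a parent of $c$, and its maximal initial part of the form $a\leftarrow\cdots\leftarrow w$. This part avoids $C$. From $w$ the walk descends to a collider or to its end, so $w\in\Anc(C)$.
\end{proof}

\begin{Eg}\label{eg:chain}
Consider $j\to z\to a\to c$ with input $j$, and take $A=\{a\}$, $B=D=\emptyset$, $C=\{z,c\}$. Id-separation holds. There is an inversion obstruction exactly if $a\notin\Vst$, and a uniformity obstruction exactly if $c\notin\Vcg$. The space at $z$ plays no role.

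On this graph $(X_a,X_c)\Indep X_j\mid X_z$ always holds. So weak union in the left argument fails in general even for $\Indep^{\mathrm e}$. This is a form of Burkholder's observation \cite{Bur61} that enlarging a sufficient $\sigma$-algebra can destroy sufficiency.
\end{Eg}

\section{Disintegration beyond Standard Spaces}\label{sec:spaces}

\subsection{Tame Spaces}

\begin{Def}
A measurable space $\X$ is \emph{tame} if there are a measurable map $\varphi:\X\to\II$ and a Markov kernel $\Psi:\Pcal(\X)\times\II\dashrightarrow\X$ such that, for every $\mu\in\Pcal(\X)$ and every measurable $E\subseteq\X$,
\begin{equation}\label{eq:tame}
\Psi(E\,|\,\mu,\varphi(x))=\one_E(x)\qquad\text{for $\mu$-almost all }x.
\end{equation}
\end{Def}

Standard spaces are tame: let $\varphi$ be an embedding with Borel image and let $\Psi$ invert it. Recall that \emph{Left Weak Union} is the rule
\[ (X,U)\Indep Y\mid Z\qquad\Longrightarrow\qquad X\Indep Y\mid U,Z. \]

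\begin{Thm}[The largest admissible class of spaces]\label{thm:tame}\hfill
\begin{enumerate}
\item Finite products of tame spaces are tame. If $\X,\Y$ are tame, then $(\X,\Y,\Z)$ is a disintegration triple for every $\Z$. Hence \eqref{eq:gmp} holds in all networks with tame output spaces, and the separoid rules of \cite{For21} hold for variables with tame codomains and arbitrary input space.
\item Let $\X$ be a space that is not tame. Then \eqref{eq:gmp} and Left Weak Union both fail in some network with one input node and two output nodes, where one output space is $\X$ and the other is standard.
\end{enumerate}
\end{Thm}

The proof is in Appendix~\ref{app:tame}.

\subsection{Analytic Spaces}

\begin{Thm}[Standardness is necessary among analytic spaces]\label{thm:analytic}
For an analytic space $\X$ the following are equivalent:
\begin{enumerate}
\item $\X$ is standard;
\item $\X$ is tame;
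\item $(\X,\II,\Pcal(\X))$ is a disintegration triple.
\end{enumerate}
\end{Thm}

The theorem is proven in ZFC, in Appendix~\ref{app:analytic}. The following is proven there as well.

\begin{Prp}[Beyond analytic spaces]\label{prp:beyond}\hfill
\begin{enumerate}
\item Every universally null subset of $\II$ is tame. So there are tame spaces that are not standard.
\item Under the axiom of constructibility some coanalytic non-Borel set is tame. So, if ZFC is consistent, it does not prove Theorem~\ref{thm:analytic} for coanalytic spaces.
\item Under projective determinacy every tame projective subset of $\II$ is Borel.
\end{enumerate}
\end{Prp}

For one particular analytic space the failure of disintegration can be seen directly, and with a standard input space.

\begin{Eg}\label{eg:kondo}
Let $U\subseteq\II\times\II^2$ be coanalytic and universal for the coanalytic subsets of $\II^2$. By Kond\^o's theorem, $\{(z,y):(z,z,y)\in U\}$ has a coanalytic uniformization $N$. Each section $N_z$ has at most one point. The set $N$ meets the graph of every Borel map $\II\to\II$, because that graph is some $U_z$.

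Put $\X=\II^2\sm N$, an analytic set. Let $\Kk(X,Y|Z=z)$ be the law of $((z,y),y)$ for $y\sim\lambda$. This is a Markov kernel $\II\dashrightarrow\X\times\II$. If it had a conditional $\Qk(X|Y,Z)$, the Borel set $\{(z,y):\Qk(\cdot|y,z)=\delta_{(z,y)}\}$ would lie in $\X$ and have sections of measure one. By (Q3) it would contain the graph of a Borel map, a contradiction.
\end{Eg}

\section{Comparison to Earlier Results}\label{sec:comparison}

\subsection{Global Markov Properties}

The closest results are (Q2) and the d-separation criterion of Fritz and Klingler \cite{FK23}. The latter assumes a Markov category in which all conditionals exist, and its measure-theoretic instance is that of standard spaces. The account in \cite{Che26} also works with standard spaces. Theorem~\ref{thm:main} locates the conditionals that a given separation uses, and shows that none of them can be spared.

Several ingredients of its proof are classical. The closed sets of Appendix~\ref{app:sufficient} come from the moralization argument of \cite{LDLL90}, which also treats the case of densities. The separation condition in a uniformity obstruction describes the requisite probability nodes of \cite{Sha98}. The kernel is built by the recursion of Bayesian filtering, and densities are removed by the change of reference measure used in that subject. Completeness of d-separation without inputs is due to Geiger and Pearl \cite{GP90}. Our two other counterexamples place the phenomena found by Dieudonn\'e \cite{Die48} and Burkholder \cite{Bur61} inside a prescribed graph.

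\subsection{Disintegration}

For a single measure, the existence of disintegrations was characterized by Pachl \cite{Pac78} and Faden \cite{Fad85}, through compactness and perfectness. Tameness is a counterpart that is uniform in the measure, and Theorem~\ref{thm:analytic} shows that it is much more restrictive. The link between conditional distributions and Borel uniformization goes back to \cite{BR63}.

Bogachev and Malofeev \cite[Theorem 3.4]{BM20} construct parametric conditional measures on Souslin spaces that are measurable for the $\sigma$-algebra generated by the Souslin sets. Our results do not conflict with this. Theorem 3.5 and Corollary 3.6 of the arXiv version of \cite{BM20} further assert a jointly \emph{Borel} version on any product of two completely regular Souslin spaces. Example~\ref{eg:kondo} contradicts that assertion, and by Theorem~\ref{thm:analytic} it fails for every non-Borel analytic subset of $\II$ as first factor. The limit measures in their proof live on a compactification, and the set of parameters for which they are carried by the Souslin space need not be Borel. The standard case is unaffected.

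The use of Borel determinacy in Appendix~\ref{app:analytic} was suggested by Reimann and Slaman \cite{RS22}, who use it to show that all but countably many reals are $n$-random for some continuous measure. Letting a player write down a code for the opponent's strategy is a familiar device from Martin's cone theorem.

\section{Discussion}\label{sec:discussion}

The global Markov property combines three assertions: an independence, a choice of versions that is uniform in the input, and a choice that is countably additive. The first holds on all measurable spaces. The second and third each add one graphical condition. If all separations are to be valid at once, the output spaces must be tame, and for analytic spaces this means standard.

We leave three questions open. Theorem~\ref{thm:main} concerns all networks with a given profile, and it does not classify the valid statements for one fixed assignment of irregular spaces. Theorem~\ref{thm:analytic} uses the analytic input space $\Pcal(\X)$, and we do not know whether ZFC always provides a standard one, as in Example~\ref{eg:kondo}. Finally, our graphs are finite.

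\appendix

\section{Proofs - Reduction to Standard Spaces}\label{app:reduction}

We use two elementary facts about a measurable map with values in a standard space. If it is defined on a product, it is measurable for a product of countably generated sub-$\sigma$-algebras, all but countably many of them trivial. If it is $\sigma(h)$-measurable, it is a measurable function of $h$ (Doob--Dynkin). Recall also that $\Pcal(\Y)$ is standard when $\Y$ is.

\begin{Lem}[Coding nodes by reals]\label{lem:coding}
Consider a network and sets $L\subseteq J\cup V$ and $\Sigma\subseteq V$. For $v\in\Sigma\sm L$ let a measurable map $\varphi_v$ from $\X_v$ to a standard space be given. For $v\in L$ let countably many events in $\X_v$ be prescribed.

Then there are measurable maps $\varphi_v:\X_v\to\II$, $v\in L$, such that $\sigma(\varphi_v)$ contains the prescribed events, and Markov kernels $\tilde\Pk_v$, $v\in\Sigma$, such that identically
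\[ (\varphi_v)_*\Pk_v(\cdot\,|\,x_{\Pa(v)})
=\tilde\Pk_v\big(\cdot\,\big|\,(\varphi_u(x_u))_{u\in\Pa(v)\cap L},\;x_{\Pa(v)\sm L}\big). \]
\end{Lem}

\begin{proof}
Process the nodes in reverse topological order. When $v$ is reached, each of its children in $\Sigma$ has requested countably many events of $\X_v$. If $v\in L$, choose $\varphi_v$ so that $\sigma(\varphi_v)$ contains the requested and the prescribed events. If $v\in\Sigma$, the left side of the display is now defined, and it is a measurable map from $\X_{\Pa(v)}$ to a standard space. Let $v$ request from its parents countably many events that make this map measurable. At the end the Doob--Dynkin lemma gives the kernels $\tilde\Pk_v$.
\end{proof}

\begin{Prp}\label{prp:prior}
In every network, $A\idsep B\mid C$ implies $X_A\Indep^{\mathrm p}X_B\mid X_C$.
\end{Prp}

\begin{proof}
Fix a prior $\pi$ and an event $E\subseteq\X_A$. Let $h(X_B,X_J,X_C)$ be a version of $\Pk_\pi(X_A\in E\mid X_B,X_J,X_C)$. Apply Lemma~\ref{lem:coding} with $L=J\cup V$ and $\Sigma=V$, and put $\tilde X_v=\varphi_v(X_v)$. We prescribe enough events to ensure that $\{X_A\in E\}=\{\tilde X_A\in\tilde E\}$ for a Borel set $\tilde E$, and that $h$ is a measurable function of $(\tilde X_B,\tilde X_J,\tilde X_C)$.

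By induction along a topological order, the law of $\tilde X$ under $\Pk_t$ is that of the standard network $(\tilde\Pk_v)_{v\in V}$ at the input $\varphi_J(t)$. Apply (Q2) to $A$, $B\cup J$, $C$ and integrate over $t$. This gives a kernel $\tilde\Qk$ with
\[ \Pk_\pi(X_A\in E\mid\tilde X_B,\tilde X_J,\tilde X_C)=\tilde\Qk(\tilde E\,|\,\tilde X_C)\qquad\text{a.s.} \]
By the tower property the left side equals $h(X_B,X_J,X_C)$. So $h$ is almost surely a measurable function of $X_C$, as required.
\end{proof}

\section{Proofs - Sufficiency of the Criterion}\label{app:sufficient}

Fix $C$. Call a set $S\subseteq V\sm C$ \emph{closed} if, for every $v\in V$, the set $\fa(v)\sm C$ is contained in $S$ or disjoint from $S$.

\begin{Lem}\label{lem:closed}\hfill
\begin{enumerate}
\item If $S$ is closed, then $S\perp^d(J\cup V)\sm S\mid C$.
\item Suppose $A\idsep\emptyset\mid C$ and $V\subseteq\Anc(A\cup C)$. Then the set $S$ of end nodes of open walks starting in $A$ is closed and contains $A\sm C$.
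\end{enumerate}
\end{Lem}

\begin{proof}
1. Two successive non-collider positions of an open walk are adjacent or have a single collider between them. In both cases their nodes lie in a common set $\fa(v)\sm C$. So an open walk starting in $S$ ends in $S$.

2. Trivial walks give $A\sm C\subseteq S$, and id-separation gives $S\subseteq V\sm C$. We claim that each $v\in S$ is reached from $A$ by an open walk that is trivial or whose last edge points away from $v$. If $v\in\Anc(C)$, take any open walk to $v$, continue along a directed path until it first meets $C$, and return along that path. Otherwise there is a directed path from $v$ to $A$. It avoids $C$, and we reverse it.

Such a walk can be extended by $v\leftarrow p$ for any parent $p\notin C$. So $v\in S$ implies $\fa(v)\sm C\subseteq S$. Now let $u\in S$ be a parent of $v$. If $v\notin C$, appending $u\to v$ shows $v\in S$. If $v\in C$, appending $u\to v\leftarrow p$ shows $p\in S$ for each parent $p\notin C$. Hence $S$ is closed.
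\end{proof}

\begin{Prp}[Filtering]\label{prp:filter}
Consider a network, a closed set $S$ and a subset $A\subseteq S$. Put $O=(J\cup V)\sm S$. Let $W$ be the set of nodes that start a directed path to $A$ consisting only of nodes of $S$ with non-standard spaces. Assume:
\begin{itemize}
\item[(i)] $W\cap\Anc(C)=\emptyset$;
\item[(ii)] $\X_c$ is countably generated for each $c\in C$ that has a parent in $S$ and an ancestor in $J$.
\end{itemize}
Then some Markov kernel $\Qk(X_A|X_C)$ is a conditional distribution of $X_A$ given $X_O$ under every $\Pk_t$.
\end{Prp}

\begin{proof}
\emph{Step 1: coding.} Let $N$ be the set of nodes of $\Anc(C)$ without an ancestor in $J$. Choose a topological order that lists first $N$, then the rest of $\Anc(C)\cup J$, then all other nodes. This is possible since both sets contain the parents of their members.

Let $L$ be the set of nodes of $S\sm W$ with non-standard spaces. By the definition of $W$, no node of $L$ lies in $A$ or is a parent of a node of $W$. Let $C'$ be the set of nodes of $C\sm N$ with a parent in $S$. By (ii), for $c\in C'$ we can choose $\varphi_c:\X_c\to\II$ generating the $\sigma$-algebra of $\X_c$. For $v\in S\sm L$ let $\varphi_v$ be the identity. Apply Lemma~\ref{lem:coding} to $L$ and $\Sigma=(S\sm W)\cup C'$, and put $Y_v=\varphi_v(X_v)$ for $v\in S\cup C'$.

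Then $Y_A=X_A$, and $Y_v$ has a standard codomain unless $v\in W$. By closedness, the parents of any $v\in S\cup C'$ lie in $S\cup C$. So under every $\Pk_t$ the conditional law of $Y_v$, given all earlier variables $X_u$, is
\begin{equation}\label{eq:step}
\tilde\Pk_v(\cdot\,|\,Y_{\Pa(v)\cap S},X_{\Pa(v)\cap C}).
\end{equation}
For $v\in W$ we take $\tilde\Pk_v=\Pk_v$ here.

\emph{Step 2: recursion.} For each initial segment $I\supseteq N$ of the order we construct a kernel $\Fk_I(Y_{S\cap I}|X_{C\cap I})$ that is a conditional distribution of $Y_{S\cap I}$ given $X_{O\cap I}$ under every $\Pk_t$.

Let $I=N$. The nodes of $N$ form a network without inputs, so the law of $X_N$ does not depend on $t$. By (i), $Y_{S\cap N}$ has a standard codomain. By (Q1) it has a regular conditional distribution $\Fk_N$ given $X_{C\cap N}$. Lemma~\ref{lem:closed}.1 and Proposition~\ref{prp:prior}, applied to the network on $N$, show that $\Fk_N$ is also a conditional distribution given $X_{O\cap N}$.

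Now let $v$ be the node following $I$. There are three cases.

If $v\in S$, put $\Fk_{I\cup\{v\}}=\tilde\Pk_v\otimes\Fk_I$. This works by \eqref{eq:step} and the tower property.

If $v\in O$ has no parent in $S$, then under each $\Pk_t$ the variable $X_v$ is conditionally independent of $X_I$ given $X_{O\cap I}$. This includes the case $v\in J$. We keep $\Fk_I$, ignoring the argument $x_v$.

If $v\in O$ has a parent in $S$, then $v\in C'$ by closedness. Hence $I\subseteq\Anc(C)\cup J$, and by (i) the codomain of $Y_{S\cap I}$ is standard. By \eqref{eq:step}, the kernel $\Kk=\tilde\Pk_v\otimes\Fk_I$ is a conditional distribution of $(Y_{S\cap I},Y_v)$ given $X_{O\cap I}$ under every $\Pk_t$. By (Q1) it factorizes as
\[ \Kk(dy,du\,|\,x)=\Fk'(dy\,|\,u,x)\,\Kk(du\,|\,x),\qquad x\in\X_{C\cap I},\ u\in\II. \]
Testing against products of bounded functions shows that $\Fk'(\cdot\,|\,Y_v,X_{C\cap I})$ is a conditional distribution of $Y_{S\cap I}$ given $(Y_v,X_{O\cap I})$ under every $\Pk_t$. Since $Y_v$ and $X_v$ generate the same $\sigma$-algebra, we may put
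\[ \Fk_{I\cup\{v\}}(\cdot\,|\,x_v,x)=\Fk'(\cdot\,|\,\varphi_v(x_v),x). \]

The $A$-marginal of $\Fk_{J\cup V}$ is the required kernel.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{thm:main}]
Part 1 is Proposition~\ref{prp:prior}. For parts 2 and 3, that proposition with $\pi=\delta_t$ gives
\[ \Pk_t(X_A\in E\mid X_B,X_C)=\Pk_t(X_A\in E\mid X_C)\qquad\text{a.s.} \]
For part 2 fix $E$ and put $\xi=\one_E(X_A)$. For part 3 put $\xi=X_{A\sm C}$; the coordinates in $A\cap C$ can afterwards be restored by a Dirac kernel. In both cases it suffices to find one kernel that is a conditional distribution of $\xi$ given $X_C$ under every $\Pk_t$.

We may delete the output nodes outside $\Anc(A\cup C)$. This preserves the law of $X_{A\cup C}$, the relation $A\idsep\emptyset\mid C$, and the absence of each obstruction. Let $S$ be the closed set of Lemma~\ref{lem:closed}.2, and $O=(J\cup V)\sm S$.

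\emph{Step 1: removing the densities.} For $v\in D\cap V$ write $\Pk_v=p_v\cdot\nu_v$, where we may take $p_v$ finite and $\nu_v$ a probability measure. For $j\in D\cap J$ choose a probability measure $\nu_j$ charging every point, and put $p_j=\one\{x_j=t_j\}/\nu_j(\{x_j\})$.

Form a new network on $\Gk^\circ$, with inputs $J\sm D$, by making each $v\in D$ a parentless output node with law $\nu_v$. Let $\Pk_t^\circ$ be its law at the input $t_{J\sm D}$. Tonelli's theorem gives
\[ \Pk_t=\rho_S\,\rho_O\cdot\Pk_t^\circ, \]
where $\rho_S$ is the product of the $p_v$ with $\fa(v)\cap S\neq\emptyset$ and $\rho_O$ is the product of the remaining ones. By closedness, $\rho_S$ is a function of $x_{S\cup C}$, and it does not involve $t$. For each $t$, $\rho_O$ is a function of $x_O$.

\emph{Step 2: filtering in the new network.} Add a childless output node $r$ with parents $S\cup C$. Its value is deterministic: $(\rho_S,\xi)$ in part 2, and $\rho_S$ in part 3. Its space is standard, and $S\cup\{r\}$ is closed in the enlarged graph. We apply Proposition~\ref{prp:filter} with target set $\{r\}$ in part 2, and $(A\sm C)\cup\{r\}$ in part 3.

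If $c\in C$ has a parent in $S$ in $\Gk^\circ$, then $A$ is not d-separated from $\Pa(c)$ given $C$ in $\Gk$. So (ii) holds, as there is no uniformity obstruction. In part 2 we have $W=\emptyset$. In part 3 a node of $W\cap\Anc^\circ(C)$ would start an inversion obstruction. So (i) holds too.

We obtain a kernel $\Qk^\circ(d\xi,ds\,|\,x_C)$ that is a conditional distribution of $(\xi,\rho_S)$ given $X_O$ under every $\Pk_t^\circ$.

\emph{Step 3: Bayes' formula.} For measurable $U$ put
\[ m_U(x_C)=\int s\,\one_U(\xi)\,\Qk^\circ(d\xi,ds\,|\,x_C), \]
and let $m$ be this function for the whole space. Define $\Qk(U|x_C)=m_U(x_C)/m(x_C)$ where $0<m<\infty$, and let $\Qk$ be a fixed Dirac measure elsewhere. This is a Markov kernel.

Since $\E_t^\circ[\rho_O\,m]=1$, we have $\rho_O=0$ almost surely on $\{m=\infty\}$. Hence $\rho_O\,m_U=\rho_O\,m\,\Qk(U|X_C)$ holds $\Pk_t^\circ$-almost surely, with $0\cdot\infty=0$. For bounded measurable $h=h(X_C)\ge0$ we get
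\[ \E_t[\one_U(\xi)\,h]=\E_t^\circ[\rho_O\,m_U\,h]
=\E_t^\circ[\rho_O\,m\,\Qk(U|X_C)\,h]=\E_t[\Qk(U|X_C)\,h]. \]
So $\Qk$ is a conditional distribution of $\xi$ given $X_C$ for every $t$.
\end{proof}

\section{Proofs - Necessity of the Criterion}\label{app:necessary}

We prove the ``only if'' parts of Theorem~\ref{thm:main} by three constructions. Nodes that a construction does not mention get one-point spaces. Finite spaces satisfy every requirement of every profile.

\subsection{Failure of id-Separation}

Take an open walk $v_0,\dots,v_n$ in which no node except possibly $v_n$ is an input. We build its \emph{parity network}. Each node gets one binary coordinate for each position at which the walk visits it.

If the walk has $k$ colliders, removing them leaves $k+1$ segments, numbered $0,\dots,k$. Each segment has exactly one position into which no edge of the walk points. Draw a fresh fair bit $\xi_i$ at that position of segment $i$, and copy it along the edges to the rest of the segment. If $v_n$ is an input, it is that position of the last segment, and $\xi_k$ is the input value. At the $i$-th collider put $\gamma_i=\xi_{i-1}+\xi_i$ modulo 2.

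Each coordinate is fresh or is computed from coordinates of parents, so this is a network on $\Gk$. The coordinates located in $C$ are exactly $\gamma_1,\dots,\gamma_k$. With the uniform prior on the input, if there is one,
\begin{equation}\label{eq:parity}
\xi_0,\gamma_1,\dots,\gamma_k\text{ are independent fair bits},\qquad
\xi_0=\xi_k+\gamma_1+\dots+\gamma_k \pmod 2.
\end{equation}

Suppose now that $A\idsep B\mid C$ fails. Take an open walk from $A$ to $B\cup J$ and stop it at its first input node, if any. It stays open, since inputs are never colliders. In its parity network $\xi_0$ is a coordinate of $X_A$. By \eqref{eq:parity} it is independent of $X_C$, but determined by $(X_B,X_J,X_C)$. So $\Indep^{\mathrm p}$ fails, and with it the two stronger relations.

\subsection{Uniformity Obstructions}

We may now assume $A\idsep B\mid C$. Let $c$ be a uniformity obstruction. Take an open walk from $A$ to a parent of $c$. It contains no input node, by id-separation. Start with its parity network, in which $\xi_k$ is a coordinate of that parent.

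Take a directed path $j=u_0\to\dots\to u_m=c$ in $\Gk^\circ$ with $j\in J\sm D$. None of its nodes lies in $D$. Put $\X_j=\II$, and give each of $u_1,\dots,u_{m-1}$ an extra coordinate in $\II$ that copies the input value $t\in\II$ along the path.

Give $c$ an extra coordinate $\omega\in\{0,1\}^{\II}$, with the product $\sigma$-algebra. Given $t$ and $\xi_k$, set $\omega_t=\xi_k$ and let all other entries of $\omega$ be fresh independent fair bits. This is a Markov kernel, since the probability of a cylinder is constant outside finitely many values of $t$. All spaces except $\X_c$ are standard, and those in $D$ are finite. So the network conforms to the profile.

Let $E=\{\xi_0=1\}$ and suppose that $q_E$ as in Definition~\ref{def:ci} exists. Under $\Pk_t$ we have $\xi_0=\omega_t+\gamma_1+\dots+\gamma_k$, which for fixed $t$ is a measurable function of $X_C$. Hence $q_E(X_C)=\xi_0$ holds $\Pk_t$-almost surely, for every $t$.

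But $q_E$ depends on only countably many entries of $\omega$. Choose $t$ different from all their indices. Under $\Pk_t$, the variable $q_E(X_C)$ is then a function of $\gamma_1,\dots,\gamma_k$ and of fresh bits. By \eqref{eq:parity} it is independent of the fair bit $\xi_0$, a contradiction. So $\Indep^{\mathrm e}$ and $\Indep$ fail.

\subsection{Inversion Obstructions}

Let $w\to\dots\to a$ be an inversion obstruction. Choose a directed path in $\Gk^\circ$ from $w$ to some $c\in C$ that meets $C$ only at its end. Replacing $w$ by the last node of this second path that lies on the first, we may assume that the two paths share only $w$.

Let $M\subseteq\II$ have outer measure one and inner measure zero for $\lambda$; a Bernstein set will do. Let $\mu(M\cap E)=\lambda(E)$ be the trace measure. Give the nodes of the first path the space $M$, and the remaining nodes of the second path the space $\II$. Draw $X_w$ from $\mu$ and copy it along both paths.

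The space $M$ is countably generated and occurs only outside $\Vst$. The mechanism at $w$ is constant, so it has a density. The other nodes of the two paths have parents in $\Gk^\circ$, so they are not in $D$. Thus the network conforms to the profile.

Transitional conditional independence would give a kernel $\Qk:\II\dashrightarrow M$ that is a conditional distribution of $X_a$ given $X_c$. Since $X_a=X_c$, testing on the countably many clopen sets gives $\Qk(\cdot|u)=\delta_u$, as measures on $\II$, for $\lambda$-almost all $u$. A probability measure on $M$ can have image $\delta_u$ only if $u\in M$. So $M$ has inner measure one, a contradiction. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs - Tame Spaces}\label{app:tame}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
1. For a product of two tame spaces take $\varphi=\varphi_1\times\varphi_2$, identify $\II^2$ with $\II$, and put
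\[ \Psi(\cdot\,|\,\mu,u_1,u_2)=\Psi_1(\cdot\,|\,\mu_1,u_1)\otimes\Psi_2(\cdot\,|\,\mu_2,u_2), \]
where $\mu_1,\mu_2$ are the marginals of $\mu$. For fixed $\mu$, the sets satisfying \eqref{eq:tame} form a Dynkin system that contains the rectangles. So the product is tame.

Let $\X,\Y$ be tame, let $\Kk(X,Y|Z)$ be a Markov kernel, and put $\mu_z=\Kk(X|Z=z)$. By (Q1) there is a conditional kernel $\tilde\Qk$ of $\varphi_\X(X)$ given $\varphi_\Y(Y)$ and $Z$. Define
\[ \Qk(E\,|\,y,z)=\int\Psi_\X(E\,|\,\mu_z,u)\,\tilde\Qk(du\,|\,\varphi_\Y(y),z). \]
Fix $z$ and events $E\subseteq\X$, $F\subseteq\Y$. Under $\Kk(\cdot|z)$ we almost surely have $\one_E(X)=\Psi_\X(E|\mu_z,\varphi_\X(X))$, and $\one_F(Y)$ is almost surely a measurable function of $\varphi_\Y(Y)$. Therefore $\E[\one_E(X)\one_F(Y)]=\E[\Qk(E|Y,z)\one_F(Y)]$. This is the required factorization on rectangles, hence on all events.

The global Markov property now follows from (Q2). The only hypotheses in the separoid rules of \cite{For21} are disintegration triples whose first two entries are codomains of the variables, so these rules follow as well.

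2. Consider the graph with input $j$ and edges $j\to a$, $j\to c$, $a\to c$. We have $\{a\}\idsep\emptyset\mid\{j,c\}$, and every network on it satisfies $(X_a,X_c)\Indep X_\emptyset\mid X_j$. So both \eqref{eq:gmp} and Left Weak Union would give
\begin{equation}\label{eq:test}
X_a\Indep X_\emptyset\mid X_j,X_c.
\end{equation}
We show that $\X$ is tame if \eqref{eq:test} holds in the following two networks.

In the first, $\X_j=\Pcal(\X)^2$, $\X_a=\{0,1\}$ and $\X_c=\X$. At the input $t=(\nu_0,\nu_1)$, let $X_a$ be a fair bit and draw $X_c$ from $\nu_{X_a}$. By \eqref{eq:test} there is a jointly measurable $q(t,x)$ with $q(t,X_c)=\Pk_t(X_a=1\mid X_c)$ for every $t$. Choose a measurable $\varphi:\X\to\II$ such that $q$ is a measurable function of $(t,\varphi(x))$.

Let $\mu\in\Pcal(\X)$ and $0<\mu(E)<1$, and take $t=(\mu(\cdot|\X\sm E),\mu(\cdot|E))$. Then $X_a=\one_E(X_c)$ almost surely, and the law of $X_c$ is equivalent to $\mu$. So $\one_E=q(t,\cdot)$ holds $\mu$-almost everywhere. The case $\mu(E)\in\{0,1\}$ being trivial, we obtain
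\begin{equation}\label{eq:dense}
\mu(E\mid\sigma(\varphi))=\one_E\quad\mu\text{-a.e.},\qquad\text{for all $\mu$ and $E$.}
\end{equation}

In the second network, $\X_j=\Pcal(\X)$, $\X_a=\X$ and $\X_c=\II$. At the input $\mu$, draw $X_a$ from $\mu$ and put $X_c=\varphi(X_a)$. By \eqref{eq:test} there is a kernel $\Psi$ such that $\Psi(E|\mu,\varphi(\cdot))$ is a version of $\mu(E\mid\sigma(\varphi))$. With \eqref{eq:dense} this is \eqref{eq:tame}.
\end{proof}

\section{Proofs - Analytic Spaces}\label{app:analytic}

For $\X\subseteq\II$ we identify $\Pcal(\X)$ with the subspace of $\Pcal(\II)$ consisting of the measures that give $\X$ outer measure one.

\begin{Lem}[Uniform supports]\label{lem:support}
For non-empty $\X\subseteq\II$ the following are equivalent:
\begin{enumerate}
\item $\X$ is tame;
\item $(\X,\II,\Pcal(\X))$ is a disintegration triple;
\item there is a Borel set $R\subseteq\Pcal(\II)\times\II$ such that $\mu(R_\mu)=1$ for all $\mu\in\Pcal(\II)$, and $R_\mu\subseteq\X$ for all $\mu\in\Pcal(\X)$.
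\end{enumerate}
\end{Lem}

\begin{proof}
Theorem~\ref{thm:tame}.1 shows that 1 implies 2.

Assume 2. Disintegrate the kernel that sends $\mu\in\Pcal(\X)$ to the law of $(x,x)\in\X\times\II$ for $x\sim\mu$. We get a kernel $\Qk(\cdot|u,\mu)$ with values in $\Pcal(\X)$. For each $\mu$ it equals $\delta_u$ for $\mu$-almost all $u$. The set $\{(\mu,u):\Qk(\cdot|u,\mu)=\delta_u\}$ is measurable in $\Pcal(\X)\times\II$, so it is the trace of a Borel set $R'\subseteq\Pcal(\II)\times\II$. For $\mu\in\Pcal(\X)$ we have $\mu(R'_\mu)=1$ and $R'_\mu\subseteq\X$. On the Borel set of those $\mu$ with $\mu(R'_\mu)<1$, replace $R'_\mu$ by $\II$. This gives 3.

Assume 3, and fix $x_0\in\X$. Let $\varphi$ be the inclusion. Put $\Psi(\cdot|\mu,u)=\delta_u$ if $u\in R_\mu$, and $\delta_{x_0}$ otherwise. This gives 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Lemma~\ref{lem:support} it suffices to show that an analytic set $\X\subseteq\II$ admitting a set $R$ as in point 3 is Borel. Write $\X=\{x:\exists y\ (x,y)\in F\}$ with $F\subseteq\II^2$ Borel.

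\emph{Step 1: the moves.} Players I and II alternate. In each round I plays two bits and then II plays three bits. In this way I produces $(z,r)\in\II^2$ and II produces $(x,e,g)\in\II^3$. The strategies of either player form a Cantor space. Fix homeomorphisms $z\mapsto\sigma_z$ from $\II$ onto the strategies of II, and $e\mapsto\tau_e$ from $\II$ onto the strategies of I. The answer of a strategy depends continuously on its code and on the opponent's moves.

\emph{Step 2: a diagonal point.} Let $s(z,r)\in\II^3$ be the answer of $\sigma_z$ to the moves $(z,r)$, and let $f(z,r)$ be its first component. Let $\mu_z$ be the law of $f(z,r)$ for $r\sim\lambda$. The map $z\mapsto\mu_z$ is Borel. So $\{(z,r):f(z,r)\in R_{\mu_z}\}$ is a Borel set, and all its sections have $\lambda$-measure one. By (Q3) there is a Borel map $\theta:\II\to\II$ with
\begin{equation}\label{eq:theta}
f(z,\theta(z))\in R_{\mu_z}\qquad\text{for all }z.
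\end{equation}

\emph{Step 3: coding witnesses.} Let $N\subseteq\II^3$ be the Borel set of all $(x,e,g)$ such that the answer $(z,r)$ of $\tau_e$ to the moves $(x,e,g)$ satisfies $r\neq\theta(z)$. By (Q3) there is a Borel map $d:\II^3\to\II$ such that $d(x,e,\cdot)$ maps $N_{x,e}$ onto $\II$ whenever $\lambda(N_{x,e})>0$. Define the Borel sets
\begin{align*}
\Gamma&=\{(x,e,g):(x,d(x,e,g))\in F\},\\
Z_0&=\{z:s(z,r)\in\Gamma\text{ for $\lambda$-almost all }r\}.
\end{align*}
If $(x,e,g)\in\Gamma$, then $x\in\X$. So for $z\in Z_0$ we have $\mu_z\in\Pcal(\X)$, and therefore
\begin{equation}\label{eq:inside}
R_{\mu_z}\subseteq\X\qquad\text{for all }z\in Z_0.
\end{equation}

\emph{Step 4: the payoff.} Player II wins if and only if one of the following holds:
\begin{itemize}
\item[(a)] $r\neq\theta(z)$ and $(x,e,g)\in\Gamma$;
\item[(b)] $r=\theta(z)$, and either $z\notin Z_0$ or $x\notin R_{\mu_z}$.
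\end{itemize}
This is a Borel condition.

Suppose that $\sigma_z$ were a winning strategy for II. By (a), $s(z,r)\in\Gamma$ for all $r\neq\theta(z)$, so $z\in Z_0$. Against the moves $(z,\theta(z))$ the strategy produces $x=f(z,\theta(z))$, which lies in $R_{\mu_z}$ by \eqref{eq:theta}. So II loses this play, a contradiction. By (Q4), player I has a winning strategy $\tau_e$.

\emph{Step 5: a Borel description of $\X$.} For this $e$ we claim that
\[ \X=\{x:\lambda(N_{x,e})=0\}. \]
The right side is Borel, so the claim finishes the proof. When II plays $(x,e,g)$ against $\tau_e$, the resulting play has $r\neq\theta(z)$ exactly if $g\in N_{x,e}$.

Suppose $x\in\X$ and $\lambda(N_{x,e})>0$. Choose $y$ with $(x,y)\in F$, and then $g\in N_{x,e}$ with $d(x,e,g)=y$. By playing $(x,e,g)$, player II wins against $\tau_e$ through (a), which is impossible.

Conversely, suppose $\lambda(N_{x,e})=0$. Choose $g\notin N_{x,e}$ and let II play $(x,e,g)$. Then $r=\theta(z)$. Since I wins, (b) fails, so $z\in Z_0$ and $x\in R_{\mu_z}$. By \eqref{eq:inside}, $x\in\X$.
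\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:beyond}]
1. Let $\X$ be universally null, i.e.\ null for every atomless Borel probability measure. Then every $\mu\in\Pcal(\X)$ is purely atomic, with atoms in $\X$. Let $R_\mu=\{u:\mu(\{u\})>0\}$ if $\mu$ is purely atomic, and $R_\mu=\II$ otherwise. This set satisfies point 3 of Lemma~\ref{lem:support}. Uncountable universally null sets exist in ZFC, see \cite{Mil84}. They contain no Cantor set, so they are not standard.

2. By a classical theorem of G\"odel, constructibility yields an uncountable coanalytic set without a perfect subset. Such a set is not Borel. It is universally measurable and its compact subsets are countable, so it is universally null. Now apply 1.

3. Let $\X$ be projective and tame. Keep Steps 1 and 2 of the preceding proof, and let II win if and only if
\[ x\in\X\iff r\neq\theta(z). \]
If $\sigma_z$ were winning for II, then $\mu_z\in\Pcal(\X)$ and $f(z,\theta(z))\notin\X$, contrary to \eqref{eq:theta}. By projective determinacy, I has a winning strategy. Its answer $(z(x),r(x))$ to the moves $(x,0,0)$ is continuous in $x$, and $\X=\{x:r(x)=\theta(z(x))\}$ is Borel.
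\end{proof}

\end{document}
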